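\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}

\begin{document}
\title{Quadratic Elements in Finite $p$-Groups and the Exact Class Bound for the Weakly Closed Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We prove that the Weakly Closed Conjecture of
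Green, H\'ethelyi and Mazza holds for all finite $p$-groups of
nilpotency class at most $p+3$, and we construct a counterexample of
class $p+4$ for every $p$. The positive result comes from two theorems
that need neither weak closure nor a bound on the class of the group.
Suppose that a finite $p$-group $G$ acts faithfully on an
$\F_p$-space and has no central quadratic element. Then every
quadratic subgroup of $Z_{p+3}(G)$ has abelian normal closure.
Moreover, for every $c$, the quadratic elements of $Z_c(G)$ generate
a group of class at most $\lceil 2c/(p+3)\rceil$. This bound is
attained whenever $(p+3)/2$ divides $c$.
\end{abstract}

\section{Introduction}

Quadratic elements of unipotent groups were investigated by Glauberman
\cite{Glauberman}. The question of when they can be found in the centre
was raised by work on Oliver's $p$-group conjecture \cite{O,GHL}.

In this paper $p$ is an odd prime, $G$ is a finite $p$-group, and $V$
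is a faithful finite-dimensional right $\F_pG$-module. We write
$x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are
left-normed, and $[A,B;k]$ stands for $[A,B,\ldots,B]$ with $k$ copies
of $B$. The terms of the upper and lower central series are $Z_i(G)$
and $\gamma_i(G)$, and $E^G$ is the normal closure of a subgroup $E$.

An element $g\neq1$ is \emph{quadratic} if $V(g-1)^2=0$. Such an
element has order $p$. A \emph{quadratic subgroup} is an elementary
abelian subgroup $E\neq1$ with $[V,E,E]=0$. As in \cite{GHM2}, an
abelian subgroup $E$ is \emph{weakly closed} if it commutes with no
conjugate $E^g\neq E$.

The basic tool for moving quadratic elements towards the centre is due
to Green, H\'ethelyi and Lilienthal.

\begin{prop}[{\cite[Lemma 4.1]{GHL}}]\label{prop:GHL}
Let $y,h\in G$, and suppose that $[y,h]\neq1$ commutes with $y$ and
with $h$. If $y$ is quadratic, then so is $[y,h]$.
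\end{prop}

The \emph{Weakly Closed Conjecture} of Green, H\'ethelyi and Mazza
\cite[Conjecture~4.6]{GHM2} predicts a quadratic element in
$\Omega_1(Z(G))$ whenever $G$ has a weakly closed quadratic subgroup.
It was proposed as a route to Oliver's conjecture, and unlike that
conjecture it involves no hypothesis on offenders. Green and Lynd
\cite{GreenLynd} refuted it with a group of order $3^{49}$. On the
other hand, Duan and An \cite[Theorem~1.3]{DA} recently proved it for
groups of class at most $p+2$. We determine, for every odd prime, the
class at which the conjecture first fails.

Our first theorem applies to all quadratic subgroups, weakly closed or
not.

\begin{thm}\label{thm:closure}
Suppose that $\Omega_1(Z(G))$ contains no quadratic element. If
$E\leq Z_{p+3}(G)$ is a quadratic subgroup, then $E^G$ is abelian.
\end{thm}

\begin{cor}\label{cor:weak}
If $Z_{p+3}(G)$ contains a weakly closed quadratic subgroup of $G$,
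then $\Omega_1(Z(G))$ contains a quadratic element. In particular, the
Weakly Closed Conjecture holds for all groups of class at most $p+3$.
\end{cor}

The number $p+3$ cannot be increased in either statement.

\begin{thm}\label{thm:example}
For every odd prime $p$ there are a finite $p$-group $G$ of class $p+4$
and a faithful $\F_pG$-module such that $G$ has a weakly closed
quadratic subgroup, but $\Omega_1(Z(G))$ contains no quadratic element.
\end{thm}

Thus the least class of a counterexample is exactly $p+4$. The first
step towards Theorem~\ref{thm:closure} is the following result, which
gives information in every nilpotency class.

\begin{thm}\label{thm:class}
Suppose that $\Omega_1(Z(G))$ contains no quadratic element. Let
$c\geq1$, and let $N$ be generated by the quadratic elements of
$Z_c(G)$. Then
\[
\operatorname{cl}(N)\leq\left\lceil\frac{2c}{p+3}\right\rceil,
\qquad\text{and}\qquad
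\operatorname{cl}(N)\leq\left\lfloor\frac{2c}{p+3}\right\rfloor
\quad\text{if } c\leq\frac{p(p+3)}2.
\]
\end{thm}

The value $\lfloor 2c/(p+3)\rfloor$ occurs for all $p$ and $c$
(Proposition~\ref{prop:sharp}). So Theorem~\ref{thm:class} is best
possible if $c\leq p(p+3)/2$ or if $(p+3)/2$ divides $c$. For other
$c$ it is within one of the truth, and we do not know whether the
ceiling can be replaced by the floor.

Under the hypothesis of Theorem~\ref{thm:class}, Green, H\'ethelyi and
Mazza showed that the quadratic elements generate a proper subgroup of
$G\neq1$ \cite[Section~1]{GHM2}. The case $c=(p+1)/2$, where $N=1$, is
\cite[Theorem~2.5]{DA}. The case $c=p+2$ says that any two quadratic
elements of $Z_{p+2}(G)$ commute, and this already implies
\cite[Theorem~1.3]{DA}.

We rely on the interpolation argument and the truncated logarithm of
Duan and An \cite[Section~2]{DA}, and reprove what we need. The idea of
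passing to the leading term of an orbit appears, for abelian subgroups,
in the work of Alperin and Glauberman \cite{AG}. The use of sums of
twofold tensor products to exclude central quadratic elements is taken
from Green and Lynd \cite{GreenLynd}.

Section~2 contains the descent lemmas used throughout. In Section~3 we
prove Theorem~\ref{thm:class} by means of a Lie algebra attached to
the quadratic elements. Theorem~\ref{thm:closure} and
Corollary~\ref{cor:weak} are proved in Section~4, and the examples are
constructed in Section~5.

\section{Descent of quadratic elements}

From now on
\[
m=(p+1)/2,\qquad\text{so that}\quad 2\leq m\leq p-1 .
\]
We identify $G$ with its image in $\GL(V)$ and put
\[
\Q=\{X\in\End(V): X^2=0\text{ and }1+X\in G\}.
\]
Let $I$ be the augmentation ideal of $\F_pG$. On a module other than
$V$, the action of $\xi\in\F_pG$ is written $a\mapsto a\cdot\xi$. The
space $\End(V)$ and the elementary abelian normal sections of $G$ are
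modules under conjugation. We shall often assume:
\begin{itemize}
\item[(H)] $\Omega_1(Z(G))$ contains no quadratic element.
Equivalently, $G$ fixes no nonzero element of $\Q$.
\end{itemize}

The first lemma is a convenient form of known facts; compare
\cite[Lemma~3.1]{GHM2} and the Descent Lemma in \cite{GreenLynd}.

\begin{lem}\label{lem:basic}
Let $X,Y\in\Q$ and $y=1+Y$.
\begin{enumerate}
\item[(1)] If $XY=YX$ and $(X+Y)^2=0$, then $X+Y\in\Q$.
\item[(2)] If $h\in G$ and $[y,h]$ commutes with $y$ and $h$, then
$Y^h-Y\in\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $2XY=0$, so $1+X+Y=(1+X)(1+Y)\in G$. In (2), write
$[y,h]=1+C$. Then $C\in\Q$ by Proposition~\ref{prop:GHL}, and
$Y^h=Y+C+YC$. Squaring gives $2YC=0$, so $Y^h-Y=C$.
\end{proof}

\begin{defi}
A $G$-invariant subset $S$ of an $\F_pG$-module is \emph{admissible}
if $a\cdot(b-1)^d\in S$ whenever $a\in S$, $b\in G$, $0\leq d<m$ and
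$a\cdot(b-1)^{d+1}=0$.
\end{defi}

Part (3) of the next lemma is a case of \cite[Theorem~1.2]{DA}, and the
proof of all three parts follows the argument given there.

\begin{lem}\label{lem:admissible}
The following sets are admissible:
\begin{enumerate}
\item[(1)] $\{a\in U:a*a=0\}$, where $*\colon U\times U\to W$ is a
$G$-equivariant bilinear map of $\F_pG$-modules;
\item[(2)] $\Q\cap U$, where $U$ is a $G$-invariant subspace of
$\End(V)$ whose elements commute with each other;
\item[(3)] the set consisting of the identity and the quadratic
elements of an elementary abelian normal subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b,d$ be as in the definition.

(1) For $0\leq t<p$ we have
$a\cdot b^t=\sum_{i=0}^d\binom ti\,a\cdot(b-1)^i$. Hence
$(a\cdot b^t)*(a\cdot b^t)$ is a polynomial in $t$ of degree at most
$2d\leq p-1$. It vanishes on $\F_p$, so it is zero. Its coefficient of
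$t^{2d}$ is $(d!)^{-2}\,z*z$, where $z=a\cdot(b-1)^d$.

(2), (3) Put $X=a$ in case (2) and $X=a-1$ in case (3). The operators
$X_t=X^{b^t}$ commute and have square zero. Let $T$ be the span of
$X_0,\ldots,X_d$, and let $B=\langle1+X_0,\ldots,1+X_d\rangle\leq G$.
Any product of $d+2$ elements of $T$ is zero, and $d+2\leq p$. So the
exponential and logarithm series, truncated after degree $p-1$, are
inverse isomorphisms between $(T,+)$ and $B$.

Since $\exp X_{d+1}=1+X_{d+1}$ and $\log(1+X_{d+1})=X_{d+1}$, the
conditions $X_{d+1}\in T$ and $1+X_{d+1}\in B$ are equivalent. The
equation $a\cdot(b-1)^{d+1}=0$ gives the first in case (2) and the
second in case (3). Hence $T$ and $B$ are $b$-invariant, and $\exp$ is
an isomorphism of $\langle b\rangle$-modules. In both cases
$X\cdot(b-1)^{d+1}=0$, and the argument for (1) shows that
$Z=X\cdot(b-1)^d$ has square zero. Therefore
$(1+X)\cdot(b-1)^d=\exp Z=1+Z$. This proves both assertions.
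\end{proof}

\begin{lem}\label{lem:descent}
Let $S$ be an admissible set in which $G$ fixes no nonzero element,
and let $a\in S$.
\begin{enumerate}
\item[(1)] If $a\cdot I^m=0$, then $a=0$.
\item[(2)] If $a\cdot I^{m+1}=0$, and $b\in G$ satisfies
$a\cdot(b-1)^m=0$, then $b$ acts trivially on the submodule generated
by $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise choose $0\neq a\in S$ and $n\leq m$ with $a\cdot I^n=0$
and $n$ as small as possible. Some $b\in G$ moves $a$. The largest $d$
with $a\cdot(b-1)^d\neq0$ satisfies $1\leq d<m$. So $a\cdot(b-1)^d$ is
a nonzero element of $S$ annihilated by $I^{n-1}$, a contradiction.

(2) If $b$ moved $a$, the same construction would give a nonzero
element of $S$ annihilated by $I^m$, contrary to (1). So $b$ fixes $a$.
For $g\in G'$ we have $g-1\in I^2$, and hence $a\cdot(g-1)^m=0$. By
what was just proved, $G'$ fixes $a$. Thus the stabilizer of $a$ is
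normal in $G$, and it fixes every $a\cdot g$ with $g\in G$.
\end{proof}

For $N\unlhd G$ put $\Gamma_i(N)=[N,G;i-1]$, with $\Gamma_1(N)=N$.
Then $N\leq Z_c(G)$ if and only if $\Gamma_{c+1}(N)=1$. The Three
Subgroups Lemma gives
\begin{equation}\label{eq:Gamma}
[\Gamma_i(N),\Gamma_j(N)]\leq[\Gamma_i(N),\gamma_j(G)]
\leq\Gamma_{i+j}(N).
\end{equation}
The next lemma adapts an argument in \cite[Section~4]{DA} so that weak
closure is not needed.

\begin{lem}\label{lem:relative}
Assume {\rm(H)}, and let $N\unlhd G$ be generated by quadratic
elements. If $\Gamma_i(N)\not\leq Z(N)$, then
$\Gamma_{i+m+1}(N)\neq1$.
\end{lem}

\begin{proof}
The image of $\Gamma_i(N)$ in $G/Z(N)$ meets the centre nontrivially.
So there is $h\in\Gamma_i(N)\setminus Z(N)$ with $[h,G]\leq Z(N)$. The
map $\varphi(n)=[n,h]$ is a homomorphism $N\to Z(N)$ that commutes with
conjugation by $G$. Choose a quadratic $y\in N$ with $\varphi(y)\neq1$.
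By Proposition~\ref{prop:GHL}, $\varphi(y)$ is a quadratic element of
$\Omega_1(Z(N))$. Lemmas~\ref{lem:admissible}(3) and
\ref{lem:descent}(1) provide $g_1,\ldots,g_m\in G$ with
\[
1\neq[\varphi(y),g_1,\ldots,g_m]=[[y,g_1,\ldots,g_m],h].
\]
This element lies in $\Gamma_{i+m+1}(N)$ by \eqref{eq:Gamma}.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}

In this section we assume (H). Until the final proof, $N$ is a
nonabelian normal subgroup of $G$ generated by quadratic elements. Put
$\X=\{Y\in\Q:1+Y\in N\}$, and let $\n$ be the Lie subalgebra of
$\End(V)$ generated by $\X$. Brackets between elements of a Lie algebra
are Lie brackets, and $X\ad Y=[X,Y]$. Since $G$ is unitriangular in a
suitable basis, $\n$ is nilpotent. Let
\[
\n=\n^1>\n^2>\cdots>\n^k>\n^{k+1}=0
\]
be its lower central series. Here $k\geq2$. For $Y\in\X$ we have
$X(\ad Y)^2=-2YXY$. Hence $(\ad Y)^3=0$ and, for an indeterminate $t$,
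\begin{equation}\label{eq:conj}
X^{1+tY}=X+t[X,Y]+\tfrac12t^2[X,Y,Y]\qquad(X\in\End(V)).
\end{equation}

We first compare commutators in $N$ with brackets in $\n$. Let
$\Ad n$ be conjugation by $n$ on $\n$. Let $F_j$ be the space of
endomorphisms of $\n$ that map $\n^i$ into $\n^{i+j}$ for all $i$. Then
$F_iF_j\subseteq F_{i+j}$ and $F_k=0$. We say that $X\in\n$
\emph{represents} $n\in N$ if $\Ad n\equiv1+\ad X\pmod{F_2}$.

By \eqref{eq:conj}, $Y\in\X$ represents $1+Y$, and the elements of
$\n^2$ represent $1$. If $X$ and $X'$ represent $n$ and $n'$, then
$X+X'$ represents $nn'$, and $X\cdot(g-1)$ represents $[n,g]$ for
$g\in G$. So every element of $\n$ represents an element of $N$, and
every element of $\n\cdot I^m$ represents an element of
$\Gamma_{m+1}(N)$. For $\alpha\in F_i$ and $\beta\in F_1$, the group
commutator of $1+\alpha$ and $1+\beta$ is congruent to
$1+\alpha\beta-\beta\alpha$ modulo $F_{i+2}$. By induction, if $X_i$
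represents $n_i$ for each $i$, then
\begin{equation}\label{eq:Ad}
\Ad[n_1,\ldots,n_j]\equiv1+\ad[X_1,\ldots,X_j]\pmod{F_{j+1}}.
\end{equation}

\begin{lem}\label{lem:top}
The class of $N$ is at most $k$. Moreover, $[Y,H]\in\Q$ for all
$Y\in\X$ and $H\in\n^{k-1}$.
\end{lem}

\begin{proof}
The case $j=k$ of \eqref{eq:Ad} shows that $\gamma_k(N)$ centralizes
$\X$. So $\gamma_k(N)\leq Z(N)$. For $j=k-1$, the congruence
\eqref{eq:Ad} is an equality. Now $H$ is a sum of brackets
$[X_1,\ldots,X_{k-1}]$, and $F_{k-1}F_{k-1}=0$. Hence
$1+\ad H=\Ad h$ for some $h\in\gamma_{k-1}(N)$. The commutator of
$1+Y$ and $h$ lies in $Z(N)$, so Lemma~\ref{lem:basic}(2) gives
$[Y,H]=Y^h-Y\in\Q$.
\end{proof}

We now pass to the graded Lie algebra, while keeping track of the
associative product. Let $W^s$ be the span of all products $XX'$ with
$X\in\n^i$, $X'\in\n^j$ and $i+j\geq s$. Put
\[
\widetilde L=\bigoplus_i\n^i/\n^{i+1},\qquad
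\widetilde W=\bigoplus_sW^s/W^{s+1}.
\]
Multiplication induces a graded $G$-equivariant bilinear map
$*\colon\widetilde L\times\widetilde L\to\widetilde W$. The subspaces
\[
\mathfrak r_j=\{a\in\widetilde L_j:[a,\widetilde L_1;k-j]=0\}
\qquad(1\leq j<k)
\]
add up to a $G$-invariant ideal $\mathfrak r$, because
$\widetilde L_1$ generates $\widetilde L$. Set
\[
L=\widetilde L/\mathfrak r=L_1\oplus\cdots\oplus L_k,\qquad
W=\widetilde W/(\mathfrak r*\widetilde L+\widetilde L*\mathfrak r),
\]
and keep the symbol $*$ for the induced map $L\times L\to W$. The
images $\overline Y$ of the elements $Y\in\X$ span $L_1$. The following
properties hold.
\begin{enumerate}
\item[(a)] If $j<k$ and $0\neq a\in L_j$, then $[a,L_1]\neq0$.
\item[(b)] $L_k=\n^k$ and $W_{2k}=W^{2k}$, and on $L_k$ the map $*$ is
the product in $\End(V)$.
\item[(c)] For $h\in L$, the operator $\ad h$ acts on $W$, and
$(a*a')\ad h=[a,h]*a'+a*[a',h]$.
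\item[(d)] For $Y\in\X$, the operator
$e_Y=1+\ad\overline Y+\frac12(\ad\overline Y)^2$ satisfies
$(ae_Y)*(a'e_Y)=(a*a')e_Y$.
\end{enumerate}
Indeed, (a) follows from the definition of $\mathfrak r$, and (b) holds
because $\mathfrak r$ has no component of degree $k$. Property (c) is
inherited from $\End(V)$. For (d), write the right side of
\eqref{eq:conj} as $\sum_s t^sXD_s$, with $D_s=0$ for $s\geq3$. As
conjugation is multiplicative,
$(XX')D_s=\sum_{i+j=s}(XD_i)(X'D_j)$ for all $s$. Each $D_s$ raises
both filtrations by $s$, so these identities pass to $*$. Their sum
is (d).

Let $P\leq\GL(L)$ be generated by the $e_Y$. It is a finite $p$-group,
and it is normalized by the image of $G$. Put
\[
S_j=\{a\in L_j:a*a=0\}\quad(j<k),\qquad S_k=\Q\cap\n^k .
\]
These sets are admissible by Lemma~\ref{lem:admissible}, they are
closed under scalar multiplication, and $\overline Y\in S_1$ for
$Y\in\X$. The \emph{leading term} of a nonzero element of $L$ is its
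nonzero homogeneous component of highest degree.

\begin{lem}\label{lem:leading}
If $0\neq a\in S_j$ and $\pi\in P$, then the leading term of $a\pi$
lies in $S_i$, where $i$ is its degree.
\end{lem}

\begin{proof}
By (b) and (d), $(a\pi)*(a\pi)=0$. Taking the component of degree $2i$
settles the case $i<k$. Let $T(\pi)$ be the component of $a\pi$ in
$L_k$. The same equation gives $T(\pi)^2=0$ for every $\pi\in P$. It
remains to show that $T(\pi)\in\Q$.

We use induction on the length of $\pi$ as a product of operators
$e_Y$. The element $T(1)$ is $0$ or $a$, and lies in $\Q$. By the
definition of $e_Y$,
\[
T(\pi e_Y)=T(\pi)+[Y,H]\qquad\text{for some }H\in\n^{k-1}.
\]
The two summands lie in $\Q$, by induction and Lemma~\ref{lem:top}.
They commute, since they belong to $\n^k$, and their sum has square
zero. Lemma~\ref{lem:basic}(1) completes the induction.
\end{proof}

\begin{lem}\label{lem:nofixed}
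For $1\leq j\leq k$, the group $G$ fixes no nonzero element of $S_j$.
Consequently $a\cdot I^m\neq0$ whenever $0\neq a\in S_j$.
\end{lem}

\begin{proof}
Suppose that $0\neq a\in S_j$ is fixed, with $j$ as large as possible.
By (H), $j<k$. By (a), some $e_Y$ moves $a$, so the size of the orbit
$aP$ is divisible by $p$. The $p$-group $G$ permutes this orbit and
fixes $a$. It therefore fixes a second point $a\pi$. Now $a\pi-a$ is a
nonzero sum of components of degree greater than $j$. So the leading
term of $a\pi$ has some degree $i>j$. It is fixed by $G$, and it lies
in $S_i$ by Lemma~\ref{lem:leading}. This contradicts the choice of
$j$. The last assertion follows from Lemma~\ref{lem:descent}(1).
\end{proof}

Put $M=L_1\cdot I^m$. By Lemma~\ref{lem:nofixed}, $M\neq0$.

\begin{lem}\label{lem:step}
Let $1\leq j<k$, and suppose that $j\geq k/2$ or $k\leq p$. Then
$[B,M]\neq0$ for every nonzero $G$-submodule $B$ of $L_j$.
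\end{lem}

\begin{proof}
Choose a nonzero $h\in B$ fixed by $G$. Let $d$ be maximal with
$L_1(\ad h)^d\neq0$; by (a), $d\geq1$. Choose $Y\in\X$ with
$a=\overline Y(\ad h)^d\neq0$. We claim that $a\in S_{1+jd}$.

Suppose that $j\geq k/2$. Then $d=1$, since $1+2j>k$. Applying
$(\ad h)^2$ to $\overline Y*\overline Y=0$ and using (c), we get
$2\,a*a=0$. This proves the claim if $j+1<k$. If $j+1=k$, the claim
follows from Lemma~\ref{lem:top}.

Suppose that $k\leq p$. We use the Lazard correspondence
\cite{Lazard,Khukhro} in the following form: if $J$ is a finite
associative $\F_p$-algebra with $J^p=0$, then the truncated exponential
maps the Lie subalgebras of $J$ bijectively to the subgroups of $1+J$.
Take for $J$ the algebra of endomorphisms of $L$ that strictly raise
degrees. Then $\log P$ is a Lie algebra containing every
$\log e_Y=\ad\overline Y$. Hence $\exp(\ad h)\in P$. The leading term
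of $\overline Y\exp(\ad h)$ is $a/d!$, so the claim follows from
Lemma~\ref{lem:leading}.

By Lemma~\ref{lem:nofixed}, $a\cdot I^m\neq0$. Since $\ad h$ commutes
with $G$, it follows that $M(\ad h)^d\neq0$. Thus $[M,h]\neq0$.
\end{proof}

\begin{prop}\label{prop:words}
We have $[L_1,M;k-1]\neq0$. If $k\leq p$, then $[M,M;k-1]\neq0$.
\end{prop}

\begin{proof}
For the second assertion, apply Lemma~\ref{lem:step} repeatedly,
starting with $B=M$. For the first, define
\[
A_1=\sum_{i\geq0}[L_1,M;i],\qquad
A_r=\sum_{0<s<r}[A_s,A_{r-s}]\quad(r\geq2).
\]
Each $A_r$ is a graded subspace invariant under $G$. By the Jacobi
identity and induction, it is also invariant under $\ad M$. Since
$L_1\subseteq A_1$, we have $L_k\subseteq A_k$. Let $r$ be least with
$A_r\cap L_k\neq0$. We must show that $r=1$.

If $r\geq2$, there are homogeneous elements $a\in A_s$ and
$a'\in A_{r-s}$, where $0<s<r$, with $0\neq[a,a']\in L_k$. One of them,
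say $a$, has degree $j\geq k/2$. Apply Lemma~\ref{lem:step} to
$A_s\cap L_j,\ldots,A_s\cap L_{k-1}$ in turn. This gives
$A_s\cap L_k\neq0$, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Note that $(p+3)/2=m+1$ and $\Gamma_{c+1}(N)=1$. We may assume that
$N\neq1$. If $N$ is abelian, then it is elementary abelian, and
Lemmas~\ref{lem:admissible}(3) and \ref{lem:descent}(1) give
$\Gamma_{m+1}(N)\neq1$. So $c\geq m+1$, as required.

Let $N$ be nonabelian, and use the notation above. By
Proposition~\ref{prop:words}, there are $X_1\in\n$ and
$X_2,\ldots,X_k\in\n\cdot I^m$ with $[X_1,\ldots,X_k]\neq0$. They
represent elements $n_1\in N$ and $n_2,\ldots,n_k\in\Gamma_{m+1}(N)$.
Put $h=[n_1,\ldots,n_{k-1}]$. By \eqref{eq:Ad},
\[
\Ad h=1+\ad[X_1,\ldots,X_{k-1}]\neq1,
\]
so $h\notin Z(N)$. By \eqref{eq:Gamma}, $h\in\Gamma_{(k-2)(m+1)+1}(N)$.
Lemma~\ref{lem:relative} now gives $c\geq(k-1)(m+1)+1$, that is,
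$k\leq\lceil c/(m+1)\rceil$.

If $c\leq p(m+1)$, this shows that $k\leq p$. We may then take
$X_1\in\n\cdot I^m$ and $n_1\in\Gamma_{m+1}(N)$ as well. So
$h\in\Gamma_{(k-1)(m+1)}(N)$, and Lemma~\ref{lem:relative} gives
$c\geq k(m+1)$. Since $\operatorname{cl}(N)\leq k$ by
Lemma~\ref{lem:top}, both bounds follow.
\end{proof}

\section{Normal closures and the Weakly Closed Conjecture}

Assume (H). Let $E\leq Z_{p+3}(G)=Z_{2m+2}(G)$ be a quadratic subgroup,
and suppose that $N=E^G$ is nonabelian. We work towards a
contradiction.

By Theorem~\ref{thm:class}, $N$ has class two. As $N$ is generated by
elements of order $p$, the groups $U=N/Z(N)$ and $N'$ are elementary
abelian. We write them additively. Commutation induces a nondegenerate
alternating $G$-equivariant bilinear map
\[
\omega\colon U\times U\longrightarrow N'.
\]
The image $\overline E$ of $E$ generates $U$ as a module, and
$\omega(\overline E,\overline E)=0$. Let $S\subseteq N'$ consist of $0$
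and the quadratic elements. By Lemma~\ref{lem:admissible}(3) and (H),
Lemma~\ref{lem:descent} applies to $S$. Proposition~\ref{prop:GHL}
gives
\begin{equation}\label{eq:inS}
\omega(x,u)\in S\qquad(x\in\overline E,\ u\in U).
\end{equation}

Since $\Gamma_{2m+3}(N)=1$, Lemma~\ref{lem:relative} gives
$\Gamma_{m+2}(N)\leq Z(N)$. In other words,
\[
U\cdot I^{m+1}=0 .
\]
So $U\cdot I^m$ lies in the space $U_0$ of vectors fixed by $G$. For
$x\in U$ and $g\in G$, put
\[
x_g=x\cdot(g-1)^m\in U_0 .
\]
If $u\in U_0$, then $\omega(-,u)$ is a module homomorphism, so its
image is annihilated by $I^{m+1}$. By \eqref{eq:inS} and
Lemma~\ref{lem:descent}(2), for $x\in\overline E$, $u\in U_0$ and
$g\in G$ we have
\begin{equation}\label{eq:rigid}
\omega(x_g,u)=0\quad\Longrightarrow\quad
\omega\bigl(x\cdot\xi(g-1)\eta,\,u\bigr)=0
\quad\text{for all }\xi,\eta\in\F_pG.
\end{equation}

The next lemma reduces the problem to the action of a single element
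of $G$.

\begin{lem}\label{lem:single}
There are $x,y\in\overline E$ and $b\in G$ with
$\omega(x_b,y_b)\neq0$. In particular, $E$ is not cyclic.
\end{lem}

\begin{proof}
Let $0\neq u\in U_0$. As $\omega$ is nondegenerate and $\overline E$
generates $U$, some $y\in\overline E$ has $\omega(y,u)\neq0$. By (H),
this element is moved by some $g\in G$. Then $\omega(y_g,u)\neq0$ by
\eqref{eq:rigid}. In particular $0\neq y_g\in U_0$. Repeating the
argument with $y_g$ in place of $u$, we find $x\in\overline E$ and
$b\in G$ with
\begin{equation}\label{eq:mixed}
\omega(x_b,y_g)\neq0.
\end{equation}

Suppose that $\omega(x_f,y_f)=0$ for every $f\in G$. By
\eqref{eq:rigid},
\[
\omega\bigl(x\cdot(f-1)(b-1)^{m-1},\,y_f\bigr)=0\qquad(f\in G).
\]
Take $f=gb^t$, so that $f-1\equiv(g-1)+t(b-1)\pmod{I^2}$. Since
$U\cdot I^{m+1}=0$, we obtain
\[
\omega(x'+tx_b,\ y_g+ty'+\cdots+t^my_b)=0\qquad(t\in\F_p),
\]
where
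\[
x'=x\cdot(g-1)(b-1)^{m-1},\qquad
y'=\sum_{i=0}^{m-1}y\cdot(g-1)^i(b-1)(g-1)^{m-1-i}.
\]
The coefficient of $t^{m+1}$ is $\omega(x_b,y_b)=0$. So this polynomial
has degree at most $m<p$, and all its coefficients vanish. The
coefficient of $t$ gives
\[
\omega(x_b,y_g)+\omega(x',y')=0 .
\]

Every summand of $y'$ contains a factor $g-1$, because $m\geq2$. As
$\omega(y_g,x_g)=0$, \eqref{eq:rigid} yields $\omega(y',x_g)=0$. But
$y'\in U_0$, so a second use of \eqref{eq:rigid}, with $u=y'$, yields
$\omega(x',y')=0$. Hence $\omega(x_b,y_g)=0$, contrary to
\eqref{eq:mixed}. This proves the first assertion.

If $E$ were cyclic, $x_b$ and $y_b$ would always be linearly dependent.
This is impossible, as $\omega$ is alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Lemma~\ref{lem:single} holds for any counterexample $E$, so the theorem
is true for cyclic groups. Now let $E$ be any counterexample, with
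notation as above. Applying the cyclic case to the subgroups of order
$p$ in $E$, we get $\omega(x,x\cdot\xi)=0$ for all $x\in\overline E$
and $\xi\in\F_pG$. Polarization gives
\begin{equation}\label{eq:adjoint}
\omega(x\cdot\xi,y)=\omega(x,y\cdot\xi)
\qquad(x,y\in\overline E,\ \xi\in\F_pG).
\end{equation}

Choose $x,y,b$ as in Lemma~\ref{lem:single}. Define
$\xi_0,\ldots,\xi_m\in\F_pG$ by the polynomial identity
\[
\sum_{i=0}^m\binom ti(b-1)^i=\sum_{i=0}^m\xi_it^i .
\]
Then $\xi_0=1$, $\xi_i\in I^i$, $\xi_m=(b-1)^m/m!$ and
$\xi_{m-1}(b-1)\equiv m\xi_m\pmod{I^{m+1}}$. Consider the polynomial
\[
F(t)=\sum_{i,j=0}^m\omega(x\cdot\xi_i,\,y\cdot\xi_j)\,t^{i+j},
\]
of degree at most $2m=p+1$. For $0\leq t<p$ its value is
$\omega(x\cdot b^t,y\cdot b^t)=\omega(x,y)\cdot b^t=0$. Hence
\[
F(t)=(t^p-t)(\alpha t+\beta)\qquad\text{for some }\alpha,\beta\in N'.
\]

Comparing coefficients of $t$ and using \eqref{eq:adjoint}, we find
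\[
\beta=-\omega(x\cdot\xi_1,y)-\omega(x,y\cdot\xi_1)
=\omega(x,-2y\cdot\xi_1).
\]
So $\beta\in S$ by \eqref{eq:inS}. Comparing coefficients of
$t^p=t^{2m-1}$, we find
\[
\beta=\omega(x\cdot\xi_{m-1},\,y\cdot\xi_m)
+\omega(x\cdot\xi_m,\,y\cdot\xi_{m-1}).
\]
Since $x\cdot\xi_m$ and $y\cdot\xi_m$ are fixed by $G$, this shows that
$\beta\cdot I^2=0$ and
\[
\beta\cdot(b-1)=\frac{2m}{(m!)^2}\,\omega(x_b,y_b)\neq0 .
\]
Thus $\beta$ is a nonzero element of $S$ annihilated by $I^2$. As
$m\geq2$, this contradicts Lemma~\ref{lem:descent}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $E\leq Z_{p+3}(G)$ be weakly closed and quadratic, and suppose that
(H) holds. By Theorem~\ref{thm:closure}, $E$ commutes with all its
conjugates, so it is normal. Then $E\cap Z(G)\neq1$, which contradicts
(H).
\end{proof}

\section{Sharpness of the bounds}

Let $R$ be the ring of functions $\F_p\to\F_p$. Let $R_d$ consist of
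the functions given by polynomials of degree at most $d$, so that
$R_d=0$ for $d<0$ and $R_d=R$ for $d\geq p-1$. Define an automorphism
$\tau$ of $R$ by $f^\tau(i)=f(i+1)$. Then
\begin{equation}\label{eq:degrees}
R_dR_e\subseteq R_{d+e},\qquad f^\tau-f\in R_{d-1}\quad(f\in R_d).
\end{equation}
Put
\[
\Sigma=\{0,1,\ldots,m-2\}\subseteq\F_p,\qquad
\theta(i)=\prod_{j\in\F_p\setminus\Sigma}(i-j).
\]
The function $\theta$ has degree $m$ and support $\Sigma$. For no $i$
do both $i$ and $i+m$ lie in $\Sigma$.

Let $\UT_n(R)$ be the group of upper unitriangular $n\times n$ matrices
over $R$, where $n\geq2$, and write $e_{ij}$ for the matrix units.
Define a module for $\UT_n(R)\rtimes\langle\tau\rangle$ by
\[
V_n=\bigoplus_{i\in\F_p}\F_p^n\otimes\F_p^n,\qquad
(vu)_i=v_i\bigl(u(i)\otimes u(i+m)\bigr),\qquad (v\tau)_i=v_{i+1},
\]
where $u(i)$ is the value of $u\in\UT_n(R)$ at $i$. This module is
faithful, since a tensor product of two unitriangular matrices is the
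identity only if both factors are.

\begin{lem}\label{lem:module}
\begin{enumerate}
\item[(1)] Let $E\leq\UT_n(R)$. Suppose that, for all $u,u'\in E$, we
have $(u-1)(u'-1)=0$ as matrices and $u(i)=1$ for $i\notin\Sigma$. Then
$[V_n,E,E]=0$.
\item[(2)] If $u=1+ze_{1n}$ with $z$ a nonzero constant, then
$[V_n,u,u]\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), on each summand of $V_n$ the group $E$ acts trivially on one of
the two tensor factors, and the assertion follows. In (2), put
$Z=ze_{1n}$. Then
$\bigl((1+Z)\otimes(1+Z)-1\bigr)^2=2Z\otimes Z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In $\UT_4(R)$ put $\sigma=1+e_{23}$ and
\[
h(a,b,z)=1+a(e_{12}+e_{34})+b(e_{13}-e_{24})+ze_{14}\qquad(a,b,z\in R).
\]
Then $\langle\sigma,\tau\rangle\cong C_p\times C_p$, and
\begin{align*}
h(a,b,z)\,h(a',b',z')&=h(a+a',\,b+b',\,z+z'+ba'-ab'),\\
h(a,b,z)^\sigma&=h(a,\,b+a,\,z).
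\end{align*}
The commutator of $h(a,b,z)$ and $h(a',b',z')$ is
$h(0,0,2(ba'-ab'))$. For $w\geq1$, let
\[
B_w=\{h(a,b,z):a\in R_{m+1-w},\ b\in R_{m+2-w},\ z\in R_{2m+3-w}\}.
\]
If $h(a,b,z)\in B_w$ and $h(a',b',z')\in B_1$, then
$ba'-ab'\in R_{2m+2-w}$. With \eqref{eq:degrees} and the formulas
above, this shows that each $B_w$ is a subgroup and that
\begin{equation}\label{eq:series}
[B_w,\,B_1\langle\sigma,\tau\rangle]\leq B_{w+1},\qquad B_{2m+4}=1.
\end{equation}

Let
\[
E_0=\{h(\lambda\theta,0,z):\lambda\in\F_p,\
z\in R\text{ vanishes outside }\Sigma\}\leq B_1.
\]
This group is elementary abelian, and it is quadratic on $V_4$ by
Lemma~\ref{lem:module}(1). It is normal in $B_1$, by the commutator
formula. Moreover
\begin{equation}\label{eq:noncommuting}
[E_0,E_0^{\sigma^j}]\neq1\qquad(0<j<p),
\end{equation}
because $h(\theta,0,0)$ and $h(\theta,j\theta,0)$ have commutator
$h(0,0,-2j\theta^2)$.

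Now let $K=C_p\times C_p$, and let $K_0,\ldots,K_p$ be its subgroups of
order $p$. For each $l$ choose an isomorphism
$\rho_l\colon K\to\langle\sigma,\tau\rangle$ that maps $K_l$ onto
$\langle\sigma\rangle$. Put
\[
G=B_1^{\,p+1}\rtimes K,\qquad V=V_4^{\,p+1},\qquad E=E_0^{\,p+1},
\]
where $K$ acts on the $l$th direct factor through $\rho_l$. The $l$th
projection and $\rho_l$ define a homomorphism
$G\to B_1\langle\sigma,\tau\rangle$, through which $G$ acts on the
$l$th summand of $V$. Since $K$ is abelian, \eqref{eq:series} gives
$\gamma_w(G)\leq B_w^{\,p+1}$ for $w\geq2$. So $G$ has class at most
$2m+3=p+4$.

The elementary abelian group $E$ satisfies $[V,E,E]=0$ and is normal in
$B_1^{\,p+1}$. If $g\in G\setminus B_1^{\,p+1}$, then $E^g=E^\kappa$
for some $1\neq\kappa\in K$. Choose $l$ with $\kappa\in K_l$. Applying
\eqref{eq:noncommuting} in the $l$th factor gives $[E,E^g]\neq1$. Hence
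$E$ is weakly closed.

The same argument shows that $Z(G)\leq B_1^{\,p+1}$. Each component of
a central element commutes with $h(1,0,0)$, $h(0,1,0)$ and $\tau$, so
it has the form $h(0,0,z)$ with $z$ constant. By
Lemma~\ref{lem:module}(2), $[V,g,g]\neq0$ for every $1\neq g\in Z(G)$.
Therefore $V$ is faithful and (H) holds. Finally, the class of $G$ is
exactly $p+4$ by Corollary~\ref{cor:weak}.
\end{proof}

\begin{prop}\label{prop:sharp}
For every $k\geq1$ there are a $p$-group $G$ of class $k(p+3)/2$ and a
faithful module such that {\rm(H)} holds and the quadratic elements of
$G$ generate a subgroup of class $k$.
\end{prop}

\begin{proof}
For $w\geq1$, let $J_w$ be the space of strictly upper triangular
matrices of size $k+1$ whose $(i,j)$ entry lies in $R_{(j-i)(m+1)-w}$
for all $i<j$. By \eqref{eq:degrees}, $J_wJ_{w'}\subseteq J_{w+w'}$,
and $\tau$ acts trivially on $J_w/J_{w+1}$. Also $J_{k(m+1)+1}=0$.
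Hence $G=(1+J_1)\rtimes\langle\tau\rangle$ has class at most $k(m+1)$.
It acts faithfully on $V_{k+1}$.

The group $1+J_1$ contains $\UT_{k+1}(\F_p)$, so its centre consists of
its elements of the form $1+ze_{1,k+1}$. As $\tau$ acts nontrivially on
this centre, $Z(G)$ consists of the matrices $1+ze_{1,k+1}$ with $z$
constant. So (H) holds by Lemma~\ref{lem:module}(2).

The elements $u_i=1+\theta e_{i,i+1}$ of $G$ are quadratic by
Lemma~\ref{lem:module}(1), and
\[
[u_1,\ldots,u_k]=1+\theta^ke_{1,k+1}\neq1.
\]
So the quadratic elements generate a group of class at least $k$, and
Theorem~\ref{thm:class} gives equality. Finally, the elements
$[u_i,\tau;m]=1+m!\,e_{i,i+1}$ lie in $\gamma_{m+1}(G)$, and their
commutator is nontrivial. Hence $G$ has class exactly $k(m+1)$.
\end{proof}

\begin{rem}
For $k=1$, the quadratic element $u_1$ lies in an abelian normal
subgroup, $[u_1,\tau;m+1]=1$, and $[u_1,\tau;m]$ is neither trivial nor
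quadratic. Thus the range $r\leq(p+1)/2$ in \cite[Theorem~1.2]{DA}
cannot be enlarged for any odd prime.
\end{rem}

\end{document}
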